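\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\opn}{\operatorname}
\newcommand{\mrm}{\mathrm}
\renewcommand{\k}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathrm{L}\Lambda}
\newcommand{\RHom}{\mathrm{R}\!\operatorname{Hom}}
\newcommand{\cont}{\mathsf{CDG}_{\mathsf{cont}/\Bbbk}}
\newcommand{\ho}{\mathrm{Ho}}
\newcommand{\Tau}{\pmb{\tau}}

\begin{document}

\title{Derived completion of commutative DG rings by power series}
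\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative DG-ring and let $\bar{\fa}\subseteq \HH^0(A)$ be a finitely generated ideal. For every $s\in A^0$ whose class lies in $\bar{\fa}$, adjoin to $A$ a power series variable $x_s$ and an exterior variable $e_s$ with $d(e_s)=x_s-s$. We show that this operation is a functor which preserves weak equivalences, and that it computes Shaul's derived adic completion. This gives a short proof of his existence theorem for the derived completion functor, over any base ring. It also gives a short proof of his theorem that the derived Hochschild cohomology of an adically complete algebra agrees with its derived complete Hochschild cohomology.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Rings are assumed to be commutative, and adically complete modules are assumed to be separated.
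Buchweitz and Flenner \cite{BF} asked whether the Hochschild cohomology of a complete algebra changes when the enveloping algebra is replaced by its completion. Shaul showed in \cite{Sh1} that it does not, under flatness and finiteness hypotheses. In \cite{Sh} he removed these hypotheses by deriving both the tensor product and the completion:

\begin{thm}[{\cite[Theorems 0.2 and 6.1]{Sh}}]\label{thm:intro-hoc}
Suppose that an algebra $A$ over a ring $\k$, and an $A$-module $M$, are both complete with respect to a finitely generated ideal $\fa\subseteq A$. Then there are $A$-linear isomorphisms
\[
\opn{Ext}^n_{A\otimes^{\mrm{L}}_{\k}A}(A,M)\cong \opn{Ext}^n_{A\widehat{\otimes}^{\mrm{L}}_{\k}A}(A,M),\qquad n\in\mathbb{Z}.
\]
\end{thm}

The DG-ring $A\widehat{\otimes}^{\mrm{L}}_{\k}A$ is supplied by the other main result of that paper, which we summarize as follows.

\begin{thm}[{\cite[Theorem 4.8]{Sh}}, for $\k$ noetherian]\label{thm:intro-main}
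Let $\k$ be a ring. The homotopy category of pairs $(A,\bar{\fa})$, with $A$ a commutative DG-ring over $\k$ and $\bar{\fa}\subseteq\HH^0(A)$ a finitely generated ideal, carries a derived completion functor $\LL$. It receives a natural map from the identity, maps naturally to the underived completion, and is computed, on objects and on morphisms, by adically completing weakly proregular resolutions.
\end{thm}

The purpose of this paper is to give elementary proofs of both theorems. In \cite{Sh}, the functor $\LL$ is defined by completing a semi-free resolution. One must then control homotopies between resolutions, and compare different lifts of $\bar{\fa}$ to $A^0$. This comparison, and the proof of Theorem \ref{thm:intro-hoc}, rest on a theory of local cohomology and Greenlees-May duality over DG-rings. We replace all of this by the formula
\begin{equation}\label{eqn:formula}
\LL(A,\bar{\fa})=\bigcup_{S}\,A[[x_s: s\in S]]\langle e_s:s\in S\rangle,\qquad d(e_s)=x_s-s,
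\end{equation}
where $S$ runs over the finite subsets of the preimage of $\bar{\fa}$ in $A^0$. No choices are involved, so this is a functor before any morphisms are inverted. The union stabilizes up to quasi-isomorphism as soon as $S$ generates $\bar{\fa}$. The reason is that each $s\in S$ is cohomologous to $x_s$, and a geometric series in the $x_s$ converges.

Section 1 fixes terminology. Section 2 studies the effect of adjoining one pair of variables $x,e$. Section 3 deduces that (\ref{eqn:formula}) preserves weak equivalences. Section 4 compares it with the completion of a weakly proregular resolution, and identifies it with Shaul's functor. The precise form of Theorem \ref{thm:intro-main} is Theorem \ref{thm:functor} together with Theorem \ref{thm:main}. Section 5 proves Theorem \ref{thm:intro-hoc}. We use definitions from \cite{Sh}, but none of its results on completion or torsion.

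\medskip

Several ingredients come from earlier work. For a noetherian ring, the description of the completion as $A[[x_1,\dots,x_n]]/(x_i-a_i)$ is classical \cite[Theorem 8.12]{Ma}. Positselski \cite{Po} uses the module version of this quotient for contramodules. The closest predecessor of (\ref{eqn:formula}) is due to Schenzel and Simon \cite[Section 8.1]{SS} and Schenzel \cite[Theorem 1.1, Corollary 1.2]{Sc2}. They compute the derived completion of a complex $X$ over a ring by the Koszul complex of the $x_i-a_i$ on $X[[x_1,\dots,x_n]]$, and \cite[Section 8]{Sc2} studies enlargements of the sequence. Our contribution is to use this complex as a DG-ring, with a variable for every element of the ideal, so that it becomes a strict functor. We do not know of an earlier use of it in this way.

The completeness criterion of Section 2 and Lemma \ref{lem:complete} are standard, and Lemma \ref{lem:redundant} is a form of the known fact that derived completeness can be tested on generators; see \cite{Po} and \cite[Tag 091N]{St}. As a statement about complexes, Proposition \ref{prop:wpr} belongs to the line of results \cite{GM,AJL,Sc1,PSY,Sc2}, and our proof uses their pro-zero argument. We include proofs of all of these.

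Completions of $\mathbb{E}_\infty$-rings and of animated rings have been constructed by $\infty$-categorical localization; see \cite[Section 4]{Lu} and \cite{Ch,Sa}. The orthogonality argument in our Section 5 is the usual one in that theory and in \cite{DG}. Those constructions do not directly give strictly commutative DG-rings outside characteristic zero, and we do not use them.

\section{Preliminaries}

We assume the existence of K-projective and K-injective resolutions of DG-modules \cite{Ke}, and the elementary properties of the derived category $\mathsf{D}(A)$.

\subsection{The category $\cont$}

A DG-ring is non-positively graded and graded commutative, with odd elements of square zero. In particular every element of $A^0$ is a central cocycle, and so has a class in $\HH^0(A)$.

Fix a ring $\k$. An object of $\cont$ is a DG-ring $A$ over $\k$ with a finitely generated ideal $\bar{\fa}\subseteq\HH^0(A)$. A morphism $f:(A,\bar{\fa})\to(B,\bar{\fb})$ is a map of DG-rings over $\k$ that carries $\bar{\fa}$ into $\bar{\fb}$. It is a \emph{weak equivalence} if it is a quasi-isomorphism and carries $\bar{\fa}$ onto $\bar{\fb}$. Inverting these gives the localization $Q:\cont\to\ho(\cont)$.

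Each DG-ring that we build from $(A,\bar{\fa})$ receives a map from $A$, and we equip it with the ideal generated by the image of $\bar{\fa}$. A map between such DG-rings which extends a weak equivalence is therefore a weak equivalence as soon as it is a quasi-isomorphism.

\subsection{Adic completion}

For a finitely generated ideal $\fa\subseteq A^0$, put $\Lambda_{\fa}(A)=\varprojlim_m A/\fa^mA$. Call $\fa$ a \emph{lift} of $\bar{\fa}$ if its image in $\HH^0(A)$ is $\bar{\fa}$. The lifts form a directed set, and the underived completion of \cite[Section 3]{Sh} is
\[
\Lambda(A,\bar{\fa})=\varinjlim_{\fa}\Lambda_{\fa}(A).
\]
A morphism $f$ acts on it through the maps $\Lambda_{\fa}(A)\to\Lambda_{\fb}(B)$, where $\fb$ is any lift of $\bar{\fb}$ containing $f(\fa)$. We write $\tau_A$ for the canonical map from $A$ to $\Lambda_{\fa}(A)$ or to $\Lambda(A,\bar{\fa})$.

\subsection{Weakly proregular resolutions}

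An inverse system $\{X_m\}_{m\ge1}$ is \emph{pro-zero} if for every $m$ some transition map $X_{m'}\to X_m$ is zero. Given a sequence $\ba=(a_1,\dots,a_n)$ in a ring $C$, let $K_m$ be the Koszul complex on $a_1^m,\dots,a_n^m$, in degrees $-n,\dots,0$. For $n=1$ the transition map $K_{m+1}\to K_m$ is multiplication by $a_1$ in degree $-1$ and the identity in degree $0$. In general it is the tensor product of these maps. The sequence is \emph{weakly proregular} if $\{\HH^{-i}(K_m)\}$ is pro-zero for all $i>0$.

In \cite{Sh} this condition is phrased as the vanishing, for $i>0$ and $I$ injective, of
\[
\HH^i\bigl(\varinjlim\opn{Hom}_C(K_m,I)\bigr)=\varinjlim\opn{Hom}_C(\HH^{-i}(K_m),I).
\]
The two conditions are equivalent: pro-zero systems clearly give this vanishing, and for the converse one applies it to an embedding $\HH^{-i}(K_m)\hookrightarrow I$.

Following \cite[Definition 2.1]{Sh}, a \emph{weakly proregular DG-ring} $(P,\ba)$ is a DG-ring $P$ which is K-flat over $P^0$, with a weakly proregular sequence $\ba$ in $P^0$. A \emph{weakly proregular resolution} $(g,P,\ba)$ of $(A,\bar{\fa})$ is such a DG-ring over $\k$, with a $\k$-linear quasi-isomorphism $g:P\to A$ such that the classes of the $g(a_i)$ generate $\bar{\fa}$. We give $P$ the ideal that makes $g$ a weak equivalence.

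\section{Derived completeness and power series}

Let $A$ be a DG-ring, $a\in A^0$, and $M$ a DG-module. On the product $M^{\N}$ consider the maps
\[
\sigma(m_0,m_1,\dots)=(m_1,m_2,\dots),\qquad \theta_a=1-a\sigma .
\]
We call $M$ \emph{derived $a$-complete} if $\theta_a$ is a quasi-isomorphism. Since $\HH(M^{\N})=\HH(M)^{\N}$, this property depends only on the action of $a$ on $\HH(M)$. In particular, it depends only on the class of $a$ in $\HH^0(A)$.

\begin{lem}\label{lem:complete}
\leavevmode
\begin{enumerate}
\item If every $M^i$ is adically complete for some ideal of $A^0$ containing $a$, then $M$ is derived $a$-complete.
\item If $M$ is derived $a$-complete, and $N$ is a DG-module such that $a$ acts invertibly on $\HH(N)$, then $\RHom_A(N,M)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The series $\sum_{j\ge0}a^j\sigma^j$ converges in each coordinate, and is an inverse of $\theta_a$.

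(2) Let $X=\opn{Hom}_A(F,M)$, where $F\to N$ is a K-projective resolution. The functor $\opn{Hom}_A(F,-)$ preserves products and quasi-isomorphisms, so $X$ is derived $a$-complete. Also $a:F\to F$ is a homotopy equivalence, so $a$ acts invertibly on $\HH(X)$. For $h\in\HH(X)$, the sequence $(h,a^{-1}h,a^{-2}h,\dots)$ is killed by $\theta_a$. Hence $h=0$.
\end{proof}

\begin{dfn}
For a finite sequence $\ba=(a_1,\dots,a_n)$ in $A^0$, let
\[
A\{\ba\}=A[[x_1,\dots,x_n]]\langle e_1,\dots,e_n\rangle,\qquad d(e_i)=x_i-a_i .
\]
Here the $x_i$ have degree $0$, power series are formed separately in each degree of $A$, and $d$ acts on their coefficients. The $e_i$ are exterior variables of degree $-1$.
\end{dfn}

This is a DG-ring containing $A$. Since there are only finitely many monomials in the $e_i$, variables can be adjoined one at a time:
\[
A\{\ba,b\}=A\{\ba\}\{b\}.
\]
As a DG-module over $A$, the DG-ring $A\{a\}$ is the cone of multiplication by $x-a$ on $A[[x]]$.

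\begin{lem}\label{lem:one}
Let $a\in A^0$.
\begin{enumerate}
\item If $A$ is derived $a$-complete, then $A\to A\{a\}$ is a quasi-isomorphism.
\item The element $a$ always acts invertibly on $\HH(A\{a\}/A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Modulo constants, we have
\[
(x-a)\sum_{i\ge0}m_ix^i\equiv\sum_{i\ge0}(m_i-am_{i+1})x^{i+1}.
\]
Thus $A\{a\}/A$ is the cone of $\theta_a:A^{\N}\to A^{\N}$, which gives (1). The map $\sigma$ commutes with $\theta_a$, so it acts on this cone. The action of $\theta_a=1-a\sigma$ on its own cone is null-homotopic, so $\sigma$ is inverse to $a$ on cohomology.
\end{proof}

The construction in the next section rests on the following observation.

\begin{lem}\label{lem:redundant}
If the class of $b\in A^0$ lies in the ideal of $\HH^0(A)$ generated by $a_1,\dots,a_n$, then $A\{\ba\}\to A\{\ba,b\}$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Choose $c_i\in A^0$ such that $b$ is cohomologous to $\sum c_ia_i$. In $A\{\ba\}$ it is then cohomologous to $b'=\sum c_ix_i$. Each graded component of $A\{\ba\}$ is a finite direct sum of modules $A^j[[x_1,\dots,x_n]]$, so it is $(x_1,\dots,x_n)$-adically complete. By Lemma \ref{lem:complete}(1), $A\{\ba\}$ is derived $b'$-complete, and hence derived $b$-complete. Now apply Lemma \ref{lem:one}(1) to $A\{\ba\}$.
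\end{proof}

\section{The derived completion functor over commutative DG-rings}

For an arbitrary family $\ba=(a_i)_{i\in I}$ in $A^0$, let $A\{\ba\}$ be the union of the DG-rings $A\{\ba|_F\}$ over the finite subsets $F\subseteq I$. A subset of $A^0$, for instance an ideal, is regarded as a family indexed by itself.

Let $f:A\to B$ be a map of DG-rings, let $\bb=(b_j)_{j\in J}$ be a family in $B^0$, and let $u:I\to J$ satisfy $b_{u(i)}=f(a_i)$. Applying $f$ to coefficients and substituting $x_i\mapsto x_{u(i)}$, $e_i\mapsto e_{u(i)}$ gives a map of DG-rings
\[
f_*:A\{\ba\}\to B\{\bb\}.
\]
This makes sense even if $u$ is not injective: a given series involves finitely many variables, so only finitely many of its terms contribute to any one monomial. These maps respect composition and identities. When $\ba$ and $\bb$ are subsets, $u$ is the restriction of $f$.

\begin{prop}\label{prop:invariance}
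Suppose that $f$ is a quasi-isomorphism, and that the families $f(\ba)$ and $\bb$ generate the same finitely generated ideal of $\HH^0(B)$. Then $f_*$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Choose a minimal finite subset $F\subseteq I$ such that $f(\ba|_F)$ generates this ideal. By minimality, $u$ is injective on $F$. Since $\HH^0(f)$ is bijective, $\ba|_F$ and $\ba$ generate the same ideal of $\HH^0(A)$. By Lemma \ref{lem:redundant} and exactness of directed unions, the inclusions
\[
A\{\ba|_F\}\to A\{\ba\},\qquad B\{\bb|_{u(F)}\}\to B\{\bb\}
\]
are quasi-isomorphisms. It remains to treat $A\{\ba|_F\}\to B\{\bb|_{u(F)}\}$, and by induction on $|F|$ it suffices to treat $A\{a\}\to B\{f(a)\}$. This map is induced on cones by $A[[x]]\to B[[x]]$, which is a product of copies of $f$. So it is a quasi-isomorphism.
\end{proof}

\begin{dfn}
For $(A,\bar{\fa})\in\cont$, let $\tilde{\fa}\subseteq A^0$ be the full preimage of $\bar{\fa}$. We set
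\[
\LL(A,\bar{\fa})=A\{\tilde{\fa}\},\qquad \LL(f)=f_*,
\]
and let $\Tau_A:A\to\LL(A,\bar{\fa})$ be the inclusion.
\end{dfn}

For a finitely generated ideal $\fa\subseteq A^0$ there is an evaluation map
\[
\epsilon_{\fa}:A\{\fa\}\to\Lambda_{\fa}(A),\qquad x_s\mapsto s,\quad e_s\mapsto 0 .
\]
Indeed, modulo each $\fa^mA$ this substitution is a finite sum, and it kills $d(e_s)$. It is a map of DG-rings extending $\tau_A$, and it is natural for maps $f$ with $f(\fa)\subseteq\fb$. Every finite subset of $\tilde{\fa}$ lies in a lift of $\bar{\fa}$, so $A\{\tilde{\fa}\}$ is the union of the $A\{\fa\}$ over all lifts. The colimit of the $\epsilon_{\fa}$ is therefore a natural map
\[
\eta_A:\LL(A,\bar{\fa})\to\Lambda(A,\bar{\fa}),\qquad \eta_A\circ\Tau_A=\tau_A .
\]

\begin{thm}\label{thm:functor}
For any ring $\k$, the functor $\LL:\cont\to\cont$ preserves weak equivalences. Hence it induces a functor
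\[
\LL:\ho(\cont)\to\ho(\cont),
\]
with natural transformations $\Tau:1\to\LL$ and $\eta:\LL\circ Q\to Q\circ\Lambda$.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:invariance} to the families $\tilde{\fa}$ and $\tilde{\fb}$. The rest is the universal property of $Q$.
\end{proof}

\section{Comparison with the adic completion functor}

We now show that $\LL$ can be computed from resolutions.

\begin{prop}\label{prop:wpr}
Let $(P,\ba)$ be a weakly proregular DG-ring, and let $\fa\subseteq P^0$ be the ideal generated by $\ba$. Then $\epsilon_{\fa}:P\{\fa\}\to\Lambda_{\fa}(P)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
By Proposition \ref{prop:invariance}, we may instead consider the composite $\epsilon:P\{\ba\}\to P\{\fa\}\to\Lambda_{\fa}(P)$. Put $C=P^0$, take tensor products over $C$, and let
\[
E_m=\bigotimes_{i=1}^n\Bigl(C[x_i]/(x_i^m)\xrightarrow{\,x_i-a_i\,}C[x_i]/(x_i^m)\Bigr),
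\]
with each factor in degrees $-1,0$. Then $\HH^0(E_m)=C/(a_1^m,\dots,a_n^m)$, and the ideals $(a_1^m,\dots,a_n^m)$ are cofinal with the powers of $\fa$. So $\epsilon$ is the inverse limit of the maps $P\otimes E_m\to P\otimes\HH^0(E_m)$. Writing $G_m$ for the cone of $E_m\to\HH^0(E_m)$, we must show that $\varprojlim(P\otimes G_m)$ is acyclic.

First we compare $E_m$ with the Koszul complex $K_m$. For $n=1$, define $K_m\to E_m$ by
\[
1\mapsto 1\ \text{ in degree }0,\qquad 1\mapsto-(x^{m-1}+ax^{m-2}+\dots+a^{m-1})\ \text{ in degree }-1 .
\]
This is an injective map of complexes, compatible with the transition maps. Its cokernel has bases $1,\dots,x^{m-2}$ in degree $-1$ and $x,\dots,x^{m-1}$ in degree $0$, and its differential is unitriangular in these bases. Thus the map is a quasi-isomorphism of bounded complexes of free modules. Taking tensor products gives compatible quasi-isomorphisms $K_m\to E_m$ for every $n$. By weak proregularity, $\{\HH^i(G_m)\}_m$ is pro-zero for every $i$.

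Next, since $P$ is K-flat, the truncation triangles of $G_m$ give exact sequences
\[
\HH^j(P\otimes \mrm{t}^{\le i-1}G_m)\to\HH^j(P\otimes \mrm{t}^{\le i}G_m)\to\HH^{j-i}(P\otimes\HH^i(G_m)),
\]
natural in $m$. The systems on the right are pro-zero, and an extension of pro-zero systems is pro-zero. All the $G_m$ lie in degrees $-n-1,\dots,0$, so induction on $i$ shows that $\{\HH^j(P\otimes G_m)\}_m$ is pro-zero for every $j$.

Finally, the transition maps of $\{P\otimes G_m\}$ are surjective, so there is a Milnor exact sequence
\[
0\to{\varprojlim}^1\,\HH^{j-1}(P\otimes G_m)\to\HH^j\bigl(\varprojlim(P\otimes G_m)\bigr)\to\varprojlim\HH^j(P\otimes G_m)\to0 .
\]
Its outer terms vanish because the systems are pro-zero.
\end{proof}

\begin{thm}\label{thm:main}
Let $\k$ be any ring. To each weakly proregular resolution $(g,P,\ba)$ of $(A,\bar{\fa})\in\cont$, with $\fa=\ba\cdot P^0$, one can associate an isomorphism
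\[
\varphi_P:\Lambda_{\fa}(P)\to\LL(A,\bar{\fa})
\]
in $\ho(\cont)$, so that the following hold in that category.
\begin{enumerate}
\item $\varphi_P\circ\tau_P=\Tau_A\circ g$.
\item Let $f:(A,\bar{\fa})\to(B,\bar{\fb})$ be a morphism in $\cont$, and let $(h,P',\bb)$ be a weakly proregular resolution of $(B,\bar{\fb})$, with $\fb=\bb\cdot P'^{\,0}$. If $\tilde{f}:P\to P'$ is a map of DG-rings over $\k$ with $h\circ\tilde{f}=f\circ g$ and $\tilde{f}(\fa)\subseteq\fb$, then
\[
\varphi_{P'}\circ\Lambda(\tilde{f})=\LL(f)\circ\varphi_P,
\]
where $\Lambda(\tilde{f}):\Lambda_{\fa}(P)\to\Lambda_{\fb}(P')$ is the induced map.
\end{enumerate}
\end{thm}
\begin{proof}
In the situation of (2), the diagram
\[
\begin{CD}
\Lambda_{\fa}(P) @<{\epsilon_{\fa}}<< P\{\fa\} @>{g_*}>> \LL(A,\bar{\fa})\\
@V{\Lambda(\tilde{f})}VV @V{\tilde{f}_*}VV @VV{f_*}V\\
\Lambda_{\fb}(P') @<{\epsilon_{\fb}}<< P'\{\fb\} @>{h_*}>> \LL(B,\bar{\fb})
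\end{CD}
\]
commutes already in $\cont$. For any resolution, the two maps in its row are weak equivalences, by Propositions \ref{prop:wpr} and \ref{prop:invariance}. Set $\varphi_P=g_*\circ\epsilon_{\fa}^{-1}$. The diagram proves (2). Statement (1) holds because $\epsilon_{\fa}$ and $g_*$ restrict on $P\subseteq P\{\fa\}$ to $\tau_P$ and $\Tau_A\circ g$.
\end{proof}

For noetherian $\k$, the derived completion is defined in \cite{Sh} to be $\Lambda(P,\bar{\fa})$, where $P\to A$ is a semi-free resolution over $\k$. There, morphisms are lifted to the resolutions, and $\Tau$ is induced by $\tau_P$. The next result ensures that Theorem \ref{thm:intro-hoc} has the same meaning with either definition.

\begin{cor}\label{cor:same}
If $\k$ is noetherian, the functor $\LL$ on $\ho(\cont)$ is isomorphic to the functor of \cite{Sh}, compatibly with $\Tau$ and $\eta$.
\end{cor}
\begin{proof}
Let $P\to A$ be a semi-free resolution over $\k$. Then $P^0$ is a polynomial ring over $\k$, and $P$ is a bounded above complex of free $P^0$-modules, hence K-flat. We use the classical fact that every finite sequence in a noetherian ring is weakly proregular (see \cite[Section 4]{PSY}). As observed in \cite[Proposition 4.1]{Sh}, the same then holds in $P^0$: a finite sequence lies in a polynomial subring in finitely many variables, over which $P^0$ is free, and Koszul cohomology commutes with flat base change.

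By Proposition \ref{prop:wpr}, $\epsilon_{\fa}$ is a quasi-isomorphism for every lift $\fa\subseteq P^0$, and so is the colimit $\eta_P$. We obtain weak equivalences
\[
\LL(A,\bar{\fa})\longleftarrow\LL(P,\bar{\fa})\xrightarrow{\ \eta_P\ }\Lambda(P,\bar{\fa}).
\]
They commute with the maps from $P$ and the maps to $\Lambda(A,\bar{\fa})$, and they are natural in the resolution $P\to A$.
\end{proof}

\section{Application to derived Hochschild cohomology}

\subsection{Completing the base DG-ring}

\begin{prop}\label{prop:ext}
Let $(R,\bar{\mathfrak{r}})\in\cont$, put $\widehat{R}=\LL(R,\bar{\mathfrak{r}})$, and let $r_1,\dots,r_n\in R^0$ be distinct elements whose classes generate $\bar{\mathfrak{r}}$. Let $M$ be a DG-module over $\widehat{R}$ which is derived $r_i$-complete for each $i$. Then for every map of DG-rings $\widehat{R}\to B$ there is an isomorphism
\[
\RHom_{\widehat{R}}(B,M)\cong\RHom_R(B,M)
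\]
in $\mathsf{D}(B)$.
\end{prop}
\begin{proof}
Let $R_i=R\{r_1,\dots,r_i\}$, so that $R=R_0\subseteq\dots\subseteq R_n\subseteq\widehat{R}$. By Lemma \ref{lem:one}(2), $r_i$ acts invertibly on $\HH(R_i/R_{i-1})$. By Lemma \ref{lem:complete}(2), it follows that $\RHom_R(R_i/R_{i-1},M)=0$. By Proposition \ref{prop:invariance}, $\widehat{R}/R_n$ is acyclic. Therefore
\begin{equation}\label{eqn:vanish}
\RHom_R(\widehat{R}/R,M)=0 .
\end{equation}

Choose a K-injective resolution $j:M\to J$ over $R$. By adjunction, $J'=\opn{Hom}_R(\widehat{R},J)$ is K-injective over $\widehat{R}$, and $j$ factors as an $\widehat{R}$-linear map $M\to J'$ followed by the evaluation $J'\to J$ at $1$. The evaluation is a quasi-isomorphism by (\ref{eqn:vanish}). So $M\to J'$ is a K-injective resolution over $\widehat{R}$, and the required isomorphism is the $B$-linear adjunction $\opn{Hom}_{\widehat{R}}(B,J')\cong\opn{Hom}_R(B,J)$.
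\end{proof}

\subsection{The derived complete enveloping algebra}

Let $\k$ be any ring, and let $A$ be a $\k$-algebra which is complete with respect to a finitely generated ideal $\fa$. Choose a semi-free resolution $P\to A$ over $\k$, and let $R=P\otimes_{\k}P$. This DG-ring represents $A\otimes^{\mrm{L}}_{\k}A$, and has a multiplication map $\Delta:R\to A$. Let $\fa^e$ be the ideal of $\HH^0(R)=A\otimes_{\k}A$ generated by $\fa\otimes1$ and $1\otimes\fa$, and set
\[
A\widehat{\otimes}^{\mrm{L}}_{\k}A=\LL(R,\fa^e).
\]
Our formula for $\LL$ does not involve the base ring. So Corollary \ref{cor:same}, applied over $\mathbb{Z}$, identifies this DG-ring with the one in \cite[Section 6.1]{Sh}.

By Lemma \ref{lem:complete}(1), $A$ is derived $a$-complete for all $a\in\fa$, and the same is true of any DG-ring that receives a quasi-isomorphism from $A$. Applying Lemma \ref{lem:one}(1) one variable at a time and passing to the union, we see that $\Tau_A:A\to\LL(A,\fa)$ is a quasi-isomorphism. Its inverse in the homotopy category is $\eta_A:\LL(A,\fa)\to\Lambda_{\fa}(A)=A$. Thus the complete multiplication map $\Tau_A^{-1}\circ\LL(\Delta)$ of \cite{Sh} is represented by the map of DG-rings
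\[
\widehat{\Delta}=\eta_A\circ\LL(\Delta):A\widehat{\otimes}^{\mrm{L}}_{\k}A\to A,
\]
which satisfies $\widehat{\Delta}\circ\Tau_R=\Delta$. We use $\Delta$ and $\widehat{\Delta}$ to regard $A$-modules as DG-modules over the two enveloping algebras.

\begin{thm}\label{thm:hoc}
With $\k$, $A$ and $\fa$ as above, every $\fa$-adically complete $A$-module $M$ admits an isomorphism
\[
\RHom_{A\otimes^{\mrm{L}}_{\k}A}(A,M)\cong\RHom_{A\widehat{\otimes}^{\mrm{L}}_{\k}A}(A,M)
\]
in $\mathsf{D}(A)$.
\end{thm}
\begin{proof}
If the class of $r\in R^0$ lies in $\fa^e$, then $r$ acts on $M$ through $\Delta(r)\in\fa$. So $M$ is derived $r$-complete, by Lemma \ref{lem:complete}(1). Apply Proposition \ref{prop:ext} to $(R,\fa^e)$ and the map $\widehat{\Delta}$.
\end{proof}

Taking cohomology proves Theorem \ref{thm:intro-hoc}.

\end{document}
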